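# Khovanov homology with local coefficients: a short proof of Nahm's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nahm extended Khovanov homology over $\mathbb Z/2$ to a functor on pointed links and decorated cobordisms. He used it to show that orientable surfaces distinguished by Khovanov homology remain distinct after connected sum with any number of standard projective planes of Euler number $-2$. We give a short proof of both theorems. We replace the curves decorating a surface by the double covers that they define. These covers are trivial over the support of every movie move, so invariance in $\mathbb R^3$ reduces to one lemma about changing a trivialization. Varying the cover then gives invariance in $S^3$, without any formulas for the Reidemeister maps.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$, $I=[0,1]$ and $R=\mathbb F[X_1,\dots,X_n]/(X_1^2,\dots,X_n^2)$. Links are oriented and are given by diagrams. Cobordisms are smooth surfaces in $I\times S^3$ and need not be orientable. Chain maps, and morphisms in derived categories, may shift gradings. We write $C(L)$ for the Khovanov complex over $\mathbb F$, $Kh(L)$ for its homology, and $x_p$ for the action of a non-crossing point $p\in L$.

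A *pointed link* $(L,\mathbf p)$ is a link with finite sets $\mathbf p_1,\dots,\mathbf p_n$ of non-crossing points. A *decorated cobordism* $(\Sigma,A):(L,\mathbf p)\to(L',\mathbf p')$ is a cobordism with properly immersed compact 1-manifolds $A_1,\dots,A_n$ such that $\partial A_i=\mathbf p_i\sqcup\mathbf p_i'$.

**Theorem 1** (Nahm [N, Theorem 1.5 and §3]). *There is a functor $DKh$ from pointed links and decorated cobordisms to $D^b(\mathrm{Mod}_R)$ with the following properties.*

1. *$DKh(L,\mathbf p)$ is $C(L)$, with $X_i$ acting as $a_i=\sum_{p\in\mathbf p_i}x_p$.*
2. *Forgetting the $R$-action turns $DKh(\Sigma,A)$ into the ordinary map $C(\Sigma)$.*
3. *$DKh(\Sigma,A)$ depends only on the isotopy class of $\Sigma$ rel boundary in $I\times S^3$ and on the classes $[A_i]\in H_1(\Sigma,\mathbf p_i\sqcup\mathbf p'_i;\mathbb F)$.*
4. *For a Reidemeister move away from the basepoints, and for a basepoint sliding through a crossing, $DKh$ recovers the maps of Hedden–Ni [HN], Baldwin–Levine–Sarkar [BLS] and Lipshitz–Sarkar [LS1].*

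For $n=1$ and links without basepoints, put $HKh=H(\mathbb F\otimes^{\mathbf L}_R DKh)$. Then $HKh(L)=Kh(L)\otimes\mathbb F[\xi^{\pm1}]/\xi\mathbb F[\xi]$. Let $\mathbb{RP}^2$ denote the standard projective plane of Euler number $-2$.

**Theorem 2** (Nahm [N, Theorem 1.1 and Corollary 5.5]). *Let $\Sigma$ be an oriented cobordism, let $N\ge0$, and let $A\subset\Sigma\#N\mathbb{RP}^2$ be the union of the $N$ core circles. Then*
$$HKh(\Sigma\#N\mathbb{RP}^2,A)=Kh(\Sigma)\otimes\xi^N.$$
*If orientable surfaces $\Sigma_1,\Sigma_2\subset D^4$ bound the same knot and $Kh(\Sigma_1)\ne Kh(\Sigma_2)$, then these maps distinguish $\Sigma_1\#N\mathbb{RP}^2$ from $\Sigma_2\#N\mathbb{RP}^2$, and the two surfaces are not isotopic rel boundary.*

### The previous proof

The only earlier proof I know is Nahm's. It has four main parts.

- Free resolutions are made compatible with gluing of tangles by a "collapsing colors" theorem [N, §4.1 and Appendix A].
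- The curves $A_i$ are put in general position with respect to the movie. Eleven families of moves on them are checked, most by a rigidity theorem for the resolutions [N, §§4.2–4.3].
- The curves are isotoped away from each movie move [N, §4.4].
- Invariance in $S^3$ is deduced from the chain-level computations of Morrison–Walker–Wedrich [MWW], using their particular Reidemeister maps [N, §4.5].

### What is new

Let $S=\mathbb F[\xi_1,\dots,\xi_n]$, where each $\xi_i$ has (homological, quantum) bidegree $(1,2)$. Let $V\cong(\mathbb Z/2)^n$ be the additive group of linear forms in $S$. A *bundle* will mean a principal $V$-bundle, or equivalently an $n$-tuple of double covers. We deduce both theorems from a statement in which no curves appear.

**Theorem 3.** *A link $L$ with a bundle $P$ has an associated differential graded $S$-module $C(L,P)$. A cobordism $\Sigma:L\to L'$ with a bundle $P$ induces a homotopy class of $S$-linear chain maps*
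$$F(\Sigma,P):C(L,P|_L)\to C(L',P|_{L'}),$$
*compatibly with identities and composition. This class is invariant under isotopy rel boundary in $I\times S^3$, and under bundle isomorphisms that are the identity over the boundary. Setting all $\xi_i=0$ gives $C(L)$ and $C(\Sigma)$.*

This formulation and its proof are the contribution of this paper. No moves on curves are needed. Resolutions enter only after invariance is proved, so they are never glued. Invariance in $S^3$ uses neither the formulas nor the theorem of [MWW].

Several ingredients are borrowed. The twisted differential is that of Roberts [R] and Jaeger [J], and Lemma 4 is essentially Jaeger's weight-sliding isomorphism. The order-by-order argument in Lemma 5 is standard. It is used for a different deformation by Gorsky–Hogancamp [GH, Proposition 2.20]; see also Sano [S]. Nahm also uses the fact that movie moves are supported on discs. Playing a filtration against the homological degree, as in Lemma 6, is an idea of [MWW] and Chen–Yang [CY]. The resolution and its sections in §5, and the local computation in §6, follow [N]. No result of [N] is assumed.

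## 2. Standard facts

For a tangle diagram $T$, let $(C(T),d)$ be Bar-Natan's complex over $\mathbb F$, in its dotted version [BN, §11.2]. For a link this is the Khovanov complex, in which a resolution with $k$ circles contributes $\mathbb F[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$. Orientations affect only an overall grading shift. The dots $x_p$ are commuting chain maps of bidegree $(0,-2)$ and square zero. Each depends only on the edge containing $p$.

We use three facts about the ordinary theory.

**(K1) Locality** [BN, §5]. If a disc $B$ cuts a diagram into a tangle $T$ and an outside tangle, the complex of the diagram is the tensor product of their complexes. Any map $C(T)\to C(T')$ commutes with the dots at the endpoints. Its extension by the identity commutes with all dots and saddles outside $B$.

**(K2) Functoriality in a ball** [BN, §§4, 8]. Reidemeister and Morse moves induce local homogeneous chain maps. The Reidemeister maps are homotopy equivalences of bidegree $(0,0)$. Tangle cobordisms that are isotopic rel boundary induce homotopic maps. We need this only for cobordisms that are disjoint unions of discs.

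**(K3) Rigidity** (compare [Kh] and [BN, §8.3]). Let $T,T'$ be the two sides of a Reidemeister move. Every chain map $C(T)\to C(T')$ of nonzero homological degree is null-homotopic. Any two homogeneous homotopy equivalences $C(T)\to C(T')$ are homotopic.

To see (K3), note that the complex of maps $C(T)\to C(T')$ is homotopy equivalent to the endomorphism algebra of $k\le3$ crossingless arcs. For the first two moves this follows from (K2). For the third, compose with the inverse braid. By neck-cutting, this algebra is $\mathbb F[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$. It lies in homological degree zero, and its only homogeneous unit is $1$.

A generic cobordism is given by a movie of planar isotopies, Reidemeister moves and Morse moves. We use two general position statements about isotopies.

**(T1)** [CS]. Up to planar isotopies, a generic isotopy in $I\times\mathbb R^3$ changes a movie by finitely many Carter–Saito movie moves and interchanges of distant moves. Each is supported in one or two discs of the plane. The part of the surface involved is a disjoint union of discs.

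**(T2)** [MWW]. A generic isotopy in $I\times S^3$ crosses $I\times\{\infty\}$ finitely many times. Up to isotopy in $I\times\mathbb R^3$, each crossing exchanges two pieces of movie. In both, the closing arc of a stationary two-ended tangle $T$ moves from one side of $T$ to the other. It passes over $T$ in one piece and under $T$ in the other, and the exchange fixes $I\times T$. Each piece consists of a first Reidemeister move, then second and third moves carrying the arc across $T$, then another first move.

## 3. The twisted complex

Let $P$ be a bundle over a link $L$. A *gauge* is a section $s$ of $P$ that is defined and continuous away from finitely many non-crossing points. At each such point $p$, the two one-sided limits differ by a *jump* $j_s(p)\in V$. Put
$$\delta s=\sum_p j_s(p)\,x_p,\qquad C(L,s)=\bigl(C(L)\otimes S,\ d+\delta s\bigr).$$
The differential squares to zero because the dots are commuting chain maps of square zero and the characteristic is two.

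Two gauges differ by a step function $u:L\to V$. We also consider step functions on a tangle, and define $\delta u$ by the same formula. The jump at an endpoint is declared to be the value of $u$ there.

For a crossing $c$, let $c^+$ and $c^-$ be the corresponding points on the upper and lower strands. Let $H_c$ be the saddle from the 1-smoothing of $c$ back to the 0-smoothing, extended by zero on the 0-smoothing. It has bidegree $(-1,-2)$. Define
$$U_u=\prod_c\bigl(1+u(c^+)H_c\bigr)\bigl(1+u(c^-)H_c\bigr).$$
This operator has bidegree $(0,0)$, commutes with all dots, and equals $1$ when $\xi=0$.

**Lemma 4.** *On any tangle diagram, $U_uU_{u'}=U_{u+u'}$ and $U_u\,d=(d+\delta u)\,U_u$.*

*Proof.* The $H_c$ commute and square to zero. This gives the first identity, and in particular $U_u^2=1$.

Choose either strand through $c$, and let $p,p'$ be points on it just before and after $c$. The terms of $d$ at other crossings commute with $H_c$. So on each resolution, $dH_c+H_cd$ is a saddle followed by its reverse, which is a tube between the two local sheets. In both smoothings, $p$ and $p'$ lie on different local arcs. Neck-cutting therefore gives
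$$dH_c+H_cd=x_p+x_{p'}.$$
Hence $H_cdH_c=H_c(x_p+x_{p'})=0$, since the saddle connects the two dots. Thus for $v\in V$,
$$(1+vH_c)\,d\,(1+vH_c)=d+v(x_p+x_{p'}).$$

Apply this to each factor of $U_u$, using the upper strand for $c^+$ and the lower strand for $c^-$. The dot on an edge acquires as its coefficient the sum of the values of $u$ at those ends of the edge that are crossings. This sum is the total jump of $u$ along the edge. So $U_udU_u=d+\delta u$. ∎

The maps $U_{s-s'}:C(L,s)\to C(L,s')$ are therefore chain isomorphisms, and they form a transitive system. We call them *gauge changes*, and use them to identify all the $C(L,s)$ with a single complex $C(L,P)$.

## 4. Proof of Theorem 3

### The maps

Consider a movie from $L$ to $L'$ with a bundle $P$ on its surface. Suppose that the movie is stationary outside a region $B$ consisting of one or two discs, and that the surface over $B$ is a disjoint union of discs. Call a section of $P$ *adapted* if it is continuous over $B$, and outside $B$ is obtained from a gauge by parallel transport in the time direction. Adapted sections exist because discs are simply connected.

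An adapted section restricts to gauges $s$ on $L$ and $s'$ on $L'$. These have the same jumps, and none of the jumps lies in the interior of $B$. So (K1) gives:

$(*)$ *Every ordinary chain map or homotopy supported in $B$ is also a chain map or homotopy $C(L,s)\to C(L',s')$.*

For a Reidemeister or Morse move, choose an adapted section and define $F$ to be the ordinary map $f$.

**Lemma 5.** *The homotopy class of $F:C(L,P|_L)\to C(L',P|_{L'})$ does not depend on the adapted section.*

*Proof.* Two adapted sections differ by a $V$-valued function $u$, and we must show that $U_uf\simeq fU_u$. We may change the section outside $B$ and over $B$ separately.

If $u$ vanishes over $B$, then $U_u$ commutes with $f$ by (K1). So suppose that $u$ vanishes outside $B$. For a Morse move there are no crossings in $B$, and $U_u=1$.

For a Reidemeister move $T\to T'$ in $B$, the function $u$ is constant on each strand. Thus $b=\delta u$ is the same combination of endpoint dots for $T$ and for $T'$. Give the $S$-linear maps $C(T)\otimes S\to C(T')\otimes S$ the differential
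$$\partial g=(d+b)g+gd.$$
By Lemma 4 and (K1), $g=U_uf+fU_u$ is a cycle. It has homological degree zero and no constant term in $\xi$. We show that every such cycle is a boundary.

Let $g_k$, with $k\ge1$, be the part of $g$ of lowest degree in $\xi$. Since $b$ is linear in $\xi$, we have $dg_k+g_kd=0$. So the coefficients of $g_k$ are ordinary chain maps of homological degree $-k$. By (K3), $g_k=dh+hd$ for some $h$ of degree $k$ in $\xi$ and of total homological degree $-1$. Then $g+\partial h$ is a cycle of the same kind, all of whose terms have degree greater than $k$ in $\xi$. Since $C(T)$ and $C(T')$ are bounded, repeating this step eventually gives zero.

By (K1), the resulting homotopy extends by the identity to the whole diagram. ∎

A section adapted to a disc is adapted to any smaller disc supporting the move, so the choice of $B$ is also immaterial. A planar isotopy transports gauges and identifies the corresponding complexes, compatibly with gauge changes and with the maps above.

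For an arbitrary movie, define $F(\Sigma,P)$ by composition. This definition respects identities, composition and bundle isomorphisms. It reduces to $C(\Sigma)$ at $\xi=0$, because gauge changes reduce to the identity.

### Isotopies in $I\times\mathbb R^3$

Consider one of the moves in (T1). Choose a single adapted section for the whole of one side, and carry it by the isotopy to the other side. These sections are adapted for every individual step, and they agree on the first and last frames. If we compute $F$ with them, no gauge changes occur, and each side induces its ordinary map. The two ordinary maps are homotopic by a homotopy supported in $B$, by (K1) and (K2). By $(*)$, they are homotopic as maps of twisted complexes.

### Isotopies through infinity

By what we have just proved, the reverse of a movie of Reidemeister moves induces the inverse map. So by (T2) it remains to treat the *sweep*, in which the closing arc passes over $T$ and returns under it. This is a movie from a diagram $L$ to itself. Its surface is abstractly $I\times L$, with the given product structure on $I\times T$. Its bundle is pulled back from a bundle $P$ on $L$.

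**Lemma 6.** *The sweep induces the identity of $C(L,P)$.*

*Proof.* In every frame, decompose the complex as a module according to the resolution $\alpha\in\{0,1\}^m$ of the $m$ crossings of $T$. Call a map *monotone* if its component from $\alpha$ to $\alpha'$ vanishes unless $\alpha'\ge\alpha$ in every coordinate.

*Step 1: the ordinary maps can be chosen monotone.* Planar isotopies and the first and second Reidemeister moves preserve $\alpha$. A third move carries the arc across one crossing $c$ of $T$. Its two local complexes are the cones of the saddles $\sigma:C_0\to C_1$ and $\sigma':C_0'\to C_1'$ at $c$.

Moving the arc across the two smoothings of $c$ gives homotopy equivalences $g_i:C_i\to C_i'$. The maps $g_1\sigma$ and $\sigma'g_0$ come from isotopic cobordisms, so (K2) gives a homogeneous homotopy $h$ between them. Then
$$\begin{pmatrix}g_0&0\\h&g_1\end{pmatrix}:\operatorname{Cone}(\sigma)\to\operatorname{Cone}(\sigma')$$
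is a monotone homogeneous homotopy equivalence. By (K3) it is homotopic to the Reidemeister map, so by $(*)$ we may use it instead.

Fix these choices, and let $\Phi:C(L)\to C(L)$ be the composite of the ordinary maps. It does not depend on any bundle.

*Step 2: the twisted map equals $\Phi$.* Fix a gauge $s$ of $P$. For each crossing $c$ of $T$, transport the values $s(c^\pm)$ along the lines $I\times\{c^\pm\}$. Choose every adapted section to take these values on these lines. This is possible even during a third move at $c$, because the two lines then lie in different discs.

The gauge changes between steps now involve $H_c$ only for crossings $c$ that do not belong to $T$. They therefore preserve $\alpha$. So the sweep is represented by a monotone chain map
$$\Phi_s:C(L,s)\to C(L,s)$$
of bidegree $(0,0)$, whose constant term in $\xi$ is $\Phi$.

All crossings of $L$ belong to $T$. A nonzero component of $\Phi_s$ from $\alpha$ to $\alpha'$, of degree $k$ in $\xi$, must therefore satisfy $|\alpha'|+k=|\alpha|$, where $|\alpha|$ is the number of 1-smoothings. Since $\alpha'\ge\alpha$, this forces $k=0$ and $\alpha'=\alpha$. Thus $\Phi_s=\Phi\otimes1$, and $\Phi$ preserves each resolution.

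*Step 3: $\Phi$ is the identity.* Step 2 holds for every $n$, every bundle and every gauge, with the same $\Phi$. Given a non-crossing point $p$, take $n=1$ and a bundle with a gauge that jumps only at $p$. Then $\Phi$ commutes with $d+\xi x_p$, and hence with $x_p$.

So on each resolution, $\Phi$ is a module endomorphism of $\mathbb F[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$. It preserves the quantum degree, so it is a scalar $\lambda_\alpha\in\mathbb F$. Every edge map of the cube is nonzero and commutes with $\Phi$, so all the $\lambda_\alpha$ are equal. Finally, $\Phi$ is a homotopy equivalence, and $Kh(L)\neq0$ because the Jones polynomial is nonzero. Hence $\Phi=1$. ∎

This proves Theorem 3.

## 5. Proof of Theorem 1

### From decorations to bundles

Given $(L,\mathbf p)$, cut $L\times V$ over each point of $\mathbf p_i$ and reglue with a shift by $\xi_i$. The zero section becomes a *tautological gauge* $s$, with $\delta s=\sum_i\xi_ia_i$.

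Given $(\Sigma,A)$, cut and reglue $\Sigma\times V$ in the same way along the $A_i$, which we may assume to be in general position. This gives a bundle $P_A$ extending the bundles at the two ends. The construction is compatible with composition.

Suppose $[A_i]=[A_i']$ for all $i$. Then $A_i+A_i'$ bounds a mod 2 two-chain $Z_i$ in $\Sigma$. Adding $\xi_i$ over $Z_i$, for each $i$, defines an isomorphism $P_A\to P_{A'}$. Since $\partial Z_i$ contains no arc of $\partial\Sigma$, this isomorphism is the identity over the boundary. By Theorem 3, the map $F=F(\Sigma,P_A)$, written in the tautological gauges, is functorial and has the invariance required in (3).

### From $S$-modules to $R$-modules

Let $\Xi=\bigotimes_i\mathbb F[\xi_i^{\pm1}]/\xi_i\mathbb F[\xi_i]$. For a differential graded $S$-module $(M,D)$, put
$$\overline M=\Bigl(R\otimes(\Xi\otimes_SM),\ D+\sum_iX_i\xi_i\Bigr).$$
This construction takes $S$-linear chain maps and homotopies to $R$-linear ones. For the tautological gauge it gives
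$$\overline{C(L,s)}=\Bigl(R\otimes\Xi\otimes C(L),\ d+\sum_i(X_i+a_i)\xi_i\Bigr)=Q\otimes_RC(L).$$
Here $Q$ is the tensor product of $n$ copies of the standard bimodule resolution of $E=\mathbb F[X]/(X^2)$,
$$\cdots\longrightarrow E\otimes E\xrightarrow{X\otimes1+1\otimes X}E\otimes E\xrightarrow{X\otimes1+1\otimes X}E\otimes E.$$

As a map of right $R$-modules, $Q\to R$ is a free resolution of a free module, and hence a homotopy equivalence. It therefore induces an $R$-linear quasi-isomorphism $\varepsilon:\overline{C(L,s)}\to C(L)$. This map sends $r\otimes1\otimes z$ to $rz$ and kills the other monomials of $\Xi$. Define
$$DKh(L,\mathbf p)=C(L),\qquad DKh(\Sigma,A)=\varepsilon\,\overline F\,\varepsilon^{-1}.$$
Since $D^b(\mathrm{Mod}_R)$ is a full subcategory of the derived category, this is a functor satisfying (1) and (3).

The map $\iota(z)=1\otimes1\otimes z$ is an $\mathbb F$-linear chain map with $\varepsilon\iota=1$. Moreover $\varepsilon\overline F\iota=F|_{\xi=0}=C(\Sigma)$. This proves (2).

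### Comparison with the earlier maps

For a Reidemeister or Morse move away from stationary basepoints, the tautological section is adapted, so $F=f$. When a point of $\mathbf p_i$ slides through a crossing $c$, the transported initial gauge differs from the final gauge by $\xi_i$ on the arc traversed. So $F=1+\xi_iH_c$. Moving, creating or cancelling basepoints within an edge gives $F=1$.

These are the formulas by which Nahm defines his functor on the same resolutions [N, §3.1]. The two functors therefore coincide. We now check (4).

*Hedden–Ni.* Their maps are defined on homology, and are $f_*$ and the identity. They agree with ours by (2).

*Baldwin–Levine–Sarkar.* Let $\Lambda=\mathbb F[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$. Their complex is the tensor product of $C(L)$ over $R$ with $(R\otimes\Lambda,\sum_i X_iy_i)$, and their maps are $f$ and $1+y_iH_c$ [BLS, §2]. After this tensor product, $\varepsilon$ has the $\Lambda$-linear section
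$$\kappa(z\otimes\lambda)=\sum_{J\subset\{1,\dots,n\}}1\otimes\xi_J^{-1}\otimes z\otimes y_J\lambda,$$
where $\xi_J$ and $y_J$ denote products over $J$. The identity $\xi_i\kappa=y_i\kappa$ shows both that $\kappa$ is a chain map and that $\varepsilon\overline F\kappa=F|_{\xi=y}$. These are their maps.

*Lipshitz–Sarkar.* Here $n=2$. The resolution of $E$ above is its normalized bar resolution, with $\xi^{-k}$ corresponding to the word consisting of $k$ copies of $X$. So $\varepsilon\overline F$ is a strictly unital $A_\infty$-bimodule map. Its value on $k$ copies of $X_1$, an element $z$, and $l$ copies of $X_2$ is the coefficient of $\xi_1^k\xi_2^l$ in $F(z)$. For a Reidemeister move this is the strict map $f$. For a slide it is the identity together with the single higher component $H_c$. These are the maps of [LS1, §4]. ∎

## 6. Proof of Theorem 2

Take $n=1$. Every cobordism has a canonical bundle, its orientation double cover $O$. An orientation of a frame is a gauge of $O$ without jumps, and in this gauge the complex is $(C(L)\otimes S,d)$. For an oriented step of a movie, the orientation is an adapted section, so $F=f$.

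Now consider a saddle between arbitrarily oriented frames. We change to an adapted gauge, apply $f$, and change to the final orientation. Since $f$ commutes with every $H_c$, the two gauge changes combine. They contribute one factor $1+\xi H_c$ for each strand through $c$ whose orientation differs in the two frames. As $(1+\xi H_c)^2=1$, we get
$$F=\prod_{c\text{ changes sign}}(1+\xi H_c)\circ f.\tag{$**$}$$

Connected sum with $\mathbb{RP}^2$ inserts the following movie on a small arc:
$$\text{arc}\longrightarrow T_-\longrightarrow T_+\longrightarrow\text{arc}.$$
Here $T_\pm$ is a kink whose one crossing $c$ has sign $\pm$. The outer steps are Reidemeister moves, and the middle step is a saddle between the loop and an adjacent edge. The Euler number is the writhe before the saddle minus the writhe after it [LS2, §3], which is $-2$.

The 1-smoothing of $T_-$ and the 0-smoothing of $T_+$ each consist of an arc and a circle. The other two smoothings are arcs. The maps act as follows.

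- The first Reidemeister map creates the circle in the 1-smoothing of $T_-$, and the saddle merges it into the arc. Their composite is the identity from the arc to the 1-smoothing of $T_+$.
- The last Reidemeister map vanishes on the 1-smoothing of $T_+$ and caps off the circle in the 0-smoothing.

In $(**)$, the term $1$ therefore contributes zero. The term $\xi H_c$ splits off a circle, which is then capped, so it contributes $\xi$ times the identity. Consequently, for any oriented cobordism $\Sigma$,
$$F(\Sigma\#N\mathbb{RP}^2,O)=\xi^N\,C(\Sigma).$$

The orientation of $\Sigma$ extends over the complement of the core circles $A$ and reverses across them. Hence $O\cong P_A$, compatibly with the boundary gauges. Since $\overline{C(L,s)}$ is a free resolution and $\mathbb F\otimes_R\overline M=\Xi\otimes_SM$, we obtain
$$HKh(\Sigma\#N\mathbb{RP}^2,A)=Kh(\Sigma)\otimes\xi^N.$$
Multiplication by $\xi^N$ is surjective on $\Xi$, so this map determines $Kh(\Sigma)$.

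Finally, let $\Sigma_1,\Sigma_2\subset D^4$ be orientable surfaces bounding a knot $K$, and orient both compatibly with $K$. Generic surfaces and isotopies miss a small ball, so we may regard the surfaces as cobordisms $\varnothing\to K$. An isotopy rel boundary from $\Sigma_1\#N\mathbb{RP}^2$ to $\Sigma_2\#N\mathbb{RP}^2$ identifies their orientation covers by an isomorphism that is the identity over $K$. Theorem 3 then gives $\xi^NKh(\Sigma_1)=\xi^NKh(\Sigma_2)$ in $Kh(K)\otimes\mathbb F[\xi]$. Hence $Kh(\Sigma_1)=Kh(\Sigma_2)$. ∎
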